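\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\ld}{Ld}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rand}{\mathrm{rand}}

\begin{document}

\title[The Discrepancy Bound for Quadratic Twists]{A Short Proof of the Discrepancy Bound for Logarithmic Derivatives of Quadratic Twists of Automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character. Akbary and Hamieh showed that the values $-\frac{L'}{L}(1+it,\pi\otimes\chi_D)$, for fundamental discriminants $|D|\leq N$, follow a random model with discrepancy $O((\log\log N)^2/\log N)$, provided that the Satake parameters of $\pi$ are at most $p^{\theta}$ in modulus for some $\theta<\frac14$. We give a short proof that needs no zero-density estimate, no prime number theorem for $\pi$, and no comparison of high moments with the model. The condition on $\theta$ enters only through Hypothesis H, so a theorem of Jiang extends the bound to every $\pi$.
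\end{abstract}

\maketitle

\section{Introduction}

The probabilistic study of $L$-values goes back to Bohr and Jessen \cite{BJ}, who found the limit law of $\log\zeta(\sigma+it)$ for $\sigma>\frac12$, and to Jessen and Wintner \cite{JW}, who analyzed that law through its Fourier transform. The speed of convergence to such a law is measured by the discrepancy. For the zeta function, Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} bounded it by comparing characteristic functions in a long range of frequencies. Their method was carried over to logarithmic derivatives of Dirichlet $L$-functions by Lamzouri and Languasco \cite{LL} and by Hamieh and McClenagan \cite{HM}.

For quadratic characters, the distribution of $L(1,\chi_D)$ was studied by Barban \cite{Ba}, Elliott \cite{El}, and Granville and Soundararajan \cite{GS}. Dong and Wang \cite[Corollary~1.4]{DW} recently obtained the discrepancy bound $O(1/(\log N\log\log\log N))$ for these values, and Dong, Feng and Wang \cite{DFW} treat the strip under GRH. This note concerns the theorem of Akbary and Hamieh \cite{AH} on quadratic twists in arbitrary degree.

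Fix $t\in\R$ and a cuspidal automorphic representation $\pi$ of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character. Write
\[
L(s,\pi)=\sum_{n\geq1}\frac{a_\pi(n)}{n^s}=\prod_p\prod_{j=1}^d\left(1-\frac{\alpha_{j,\pi}(p)}{p^s}\right)^{-1},
\qquad \lambda_\pi(p^k)=\sum_{j=1}^d\alpha_{j,\pi}(p)^k.
\]
Let $\F(N)$ be the set of fundamental discriminants $D$ with $|D|\leq N$. We write $\PP_N$ and $\E_N$ for probability and expectation when $D$ is uniformly distributed on $\F(N)$. As in \cite{AH}, $L(s,\pi\otimes\chi_D)$ is the continuation of $\sum a_\pi(n)\chi_D(n)n^{-s}$, where $\chi_D=\left(\frac{D}{\cdot}\right)$.

The model for $\chi_D$, taken from \cite{GS}, is the completely multiplicative random function $n\mapsto\X_n$ whose values at the primes are independent and satisfy
\[
\PP(\X_p=1)=\PP(\X_p=-1)=\frac{p}{2(p+1)},\qquad \PP(\X_p=0)=\frac1{p+1}.
\]
The two quantities to be compared are
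\[
\LL_D=-\frac{L'}{L}(1+it,\pi\otimes\chi_D)
\qquad\text{and}\qquad
\LL_\rand=-\ld(1+it,\pi,\X)=\sum_{n\geq1}\frac{\Lambda(n)\lambda_\pi(n)\X_n}{n^{1+it}}.
\]
(At a pole of $L'/L$ we put $\LL_D=0$; this choice plays no role.) Let $\pi_t$ be the twist of $\pi$ by a power of $|\det|$ for which $L(s,\pi_t)=L(s+it,\pi)$. If $\pi_t$ is self-dual, which is the case written $\pi\cong\tilde\pi\otimes|\det|^{2it}$ in \cite{AH}, then $\LL_D$ and $\LL_\rand$ are real. Define
\[
\mathbb{D}_{1+it}(\pi;N)=\sup_{\mathcal{R}}\left|\PP_N(\LL_D\in\mathcal{R})-\PP(\LL_\rand\in\mathcal{R})\right|,
\]
where $\mathcal{R}$ runs over the half-lines $(-\infty,x]$ if $\pi_t$ is self-dual, and over the axis-parallel rectangles in $\mathbb{C}$ otherwise.

Following Rudnick and Sarnak \cite{RS}, we say that $\pi$ satisfies \emph{Hypothesis H} if the series $\sum_p(\log p)^2|\lambda_\pi(p^k)|^2p^{-k}$ converges for each $k\geq2$.

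\begin{thm}\label{main}
If $\pi$ satisfies Hypothesis H, then, as $N\to\infty$,
\begin{equation}\label{eq:main}
\mathbb{D}_{1+it}(\pi;N)\ll_{\pi,t}\frac{(\log\log N)^2}{\log N}.
\end{equation}
\end{thm}

If $|\alpha_{j,\pi}(p)|\leq p^\theta$ with $\theta<\frac14$, then $k(1-2\theta)>1$ for all $k\geq2$, so Hypothesis H holds. We thus recover the main theorem of \cite{AH} in full.

\begin{cor}[{\cite[Theorem~1.2]{AH}}]\label{cor:AH}
Let $0\leq\theta<\frac14$. If $|\alpha_{j,\pi}(p)|\leq p^\theta$ for all $j$ and $p$, then \eqref{eq:main} holds.
\end{cor}

\begin{remarks}
(i) Jiang \cite[Theorem~1.1]{Ji} has proved that every $\pi$ satisfies Hypothesis H. With his theorem, \eqref{eq:main} holds for all $d$ and all $\pi$. We do not use his result anywhere else.

\noindent(ii) The $1$-dimensional and $2$-dimensional cases are proved together.
\end{remarks}

We keep the plan of \cite{LLR,LL,AH}: truncate, compare characteristic functions, and smooth. Each step is carried out by simpler means.

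In \cite{AH}, the truncation rests on a zero-density estimate for twists of $\pi$, together with a special Perron formula and a Brun--Titchmarsh inequality for Rankin--Selberg coefficients. In Section~\ref{sec:prelim} we never locate a zero. We remove the small Euler factors from the $L$-function, and the classical large sieve shows that what remains is usually close to $1$ and has a small derivative. Mollifying by a finite Euler product is an idea of Bohr and Landau \cite{BL}. The use of the large sieve for $L(1,\chi_D)$ is due to Barban \cite{Ba}, and it is applied to high powers in \cite[Proposition~2.2]{GS}, there alongside a zero-density theorem.

Section~\ref{sec:random} truncates the model. In Sections~\ref{sec:bridge} and~\ref{sec:char} we compare characteristic functions by multiplying out one finite Euler product and applying Rankin's trick. This replaces the moment estimates and Taylor expansions of \cite{AH}. The same three-term local factors, and weights of Rankin type, appear in the finer analysis of $L(1,\chi_D)$ in \cite[Section~2]{DW}.

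Section~\ref{sec:decay} uses the standard product argument for Fourier decay, as in \cite[Proposition~6.1]{AH}. We work on a long interval of primes, so that a Tauberian theorem can stand in for the Rankin--Selberg prime number theorems. Finally, Section~\ref{sec:proof} runs Esseen's smoothing argument (see \cite[Section~XVI.3]{Fe}) directly in the plane. This avoids Sadikova's inequality and the separate estimates that it requires near the axes.

\subsection*{Conventions and Notation}
Replacing $\pi$ by $\pi_t$ preserves Hypothesis H, so \emph{from now on we take $t=0$} and assume Hypothesis H. We drop the subscript from $a_\pi$, $\alpha_{j,\pi}$ and $\lambda_\pi$, and $q$ denotes the conductor of $\pi$. Constants may depend on $\pi$, the letter $p$ denotes a prime, and $N$ is large. We fix
\[
\delta=\frac{1}{d^2+20},\qquad Y=(\log N)^{6/\delta},
\]
so that $Y^{-\delta}=(\log N)^{-6}$. A positive integer is \emph{rough} if it has no prime factor $p\leq Y$.

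\section{Preliminary Results}\label{sec:prelim}

\subsection{Automorphic $L$-functions}
We use three standard facts.

\smallskip
\noindent\textbf{(A)} For every cuspidal representation of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character, the local parameters at each prime $p$ have modulus at most $p^{\frac12-\frac1{d^2+1}}$ (see \cite{RS,MS}).

\smallskip
\noindent\textbf{(B)} The standard $L$-function $L^*(s,\pi\otimes\chi_D)$ of the cuspidal representation $\pi\otimes\chi_D$ has the same Euler factors as $L(s,\pi\otimes\chi_D)$ at all $p\nmid q$. With at most one exceptional $D$ (which requires $d=1$), it is entire and
\[
L^*(s,\pi\otimes\chi_D)\ll |D|^d(1+|\Im s|)^d\qquad(\Re s\geq\tfrac12).
\]
This weak convexity bound follows from (A), the functional equation and the Phragm\'en--Lindel\"of principle on $-1\leq\Re s\leq2$, since the conductor is $O(|D|^d)$ and the gamma factors depend only on $\pi$ and the sign of $D$ (see \cite[Chapter~5]{IK}).

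\smallskip
\noindent\textbf{(C)} For $\pi'\in\{\pi,\tilde\pi\}$, the partial Rankin--Selberg $L$-function
\[
L^{(q)}(s,\pi\times\pi')=\prod_{p\nmid q}\prod_{j,j'}\left(1-\alpha_{j,\pi}(p)\alpha_{j',\pi'}(p)p^{-s}\right)^{-1}
\]
converges absolutely for $\Re s>1$ and is meromorphic near $s=1$. At $s=1$ it has a simple pole if $\pi'\cong\tilde\pi$, and is finite and nonzero otherwise \cite{JS,Sh}. The parameters of $\tilde\pi$ are the complex conjugates of those of $\pi$.

\smallskip
By Cauchy's identity for Schur polynomials, the $n$-th coefficient of $L^{(q)}(s,\pi\times\tilde\pi)$ is at least $|a(n)|^2$ when $(n,q)=1$. Evaluating at $s=1+1/\log x$ gives
\begin{equation}\label{eq:meansquare}
\sum_{n\leq x,\ (n,q)=1}|a(n)|^2\leq ex\,L^{(q)}\left(1+\frac1{\log x},\pi\times\tilde\pi\right)\ll x\log x\qquad(x\geq2).
\end{equation}

For $x\in\{0,\pm1\}$ put
\[
g_p(x)=\sum_{k\geq1}\frac{\lambda(p^k)x^k\log p}{p^k},\qquad b_p=\frac{\lambda(p)\log p}{p}.
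\]
Thus $g_p(\chi_D(p))$ is the contribution of the Euler factor at $p$ to $\LL_D$. Since $\delta<1/(d^2+1)$, fact (A) gives
\begin{equation}\label{eq:local}
b_p\ll p^{-\frac12-\delta},\qquad |g_p(x)-b_px|\leq\sum_{k\geq2}\frac{|\lambda(p^k)|\log p}{p^k}\ll p^{-1-2\delta}.
\end{equation}

\subsection{Prime Number Sums}
Let $\kappa=1$ if $\pi$ is self-dual, and $\kappa=0$ otherwise. Hypothesis H is needed only for the next lemma.

\begin{lem}\label{lem:primes}
For $\omega\in\{1,i\}$ we have, as $x\to\infty$,
\[
\sum_{p\leq x}\frac{\left(\Re(\bar\omega\lambda(p))\right)^2\log p}{p}=\left(\frac{1+\omega^2\kappa}{2}+o(1)\right)\log x.
\]
In particular, $\sum_{p\leq x}|\lambda(p)|^2(\log p)/p\sim\log x$.
\end{lem}

\begin{proof}
The series $\sum_{k\geq2}\sum_p|\lambda(p^k)|^2(\log p)p^{-k}$ converges, by Hypothesis H for $k\leq d^2+1$ and by (A) for larger $k$. Higher prime powers therefore contribute $O(1)$ to the logarithmic derivatives of the functions in (C), and as $\sigma\to1^+$,
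\[
\sum_p\frac{|\lambda(p)|^2\log p}{p^\sigma}=\frac1{\sigma-1}+O(1),\qquad
\sum_p\frac{\lambda(p)^2\log p}{p^\sigma}=\frac\kappa{\sigma-1}+O(1).
\]
Now use the identity $2(\Re(\bar\omega\lambda))^2=|\lambda|^2+\omega^2\Re(\lambda^2)$ and the Hardy--Littlewood Tauberian theorem \cite[Theorem~5.11]{MV}. That theorem says that if $r_n\geq0$ and $(\sigma-1)\sum r_nn^{-\sigma}\to c$ as $\sigma\to1^+$, then $\sum_{n\leq x}r_n/n=(c+o(1))\log x$. The last assertion follows by adding the cases $\omega=1$ and $\omega=i$.
\end{proof}

\subsection{Short Euler Products}
The $\chi_D$ with $D\in\F(N)$ are distinct primitive characters of conductor at most $N$. Hence the large sieve \cite[Theorem~7.13]{IK} gives, for all complex numbers $C_m$,
\begin{equation}\label{eq:sieve}
\sum_{D\in\F(N)}\Big|\sum_{m\leq x}C_m\chi_D(m)\Big|^2\leq(N^2+x)\sum_{m\leq x}|C_m|^2.
\end{equation}
Rough integers have few factorizations, so we can apply this to high powers at little cost.

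\begin{lem}\label{lem:rough}
Let $X\geq Y$, and let the complex numbers $c_n$ be supported on the rough integers in $(X,2X]$. Then
\[
\E_N\Big|\sum_nc_n\chi_D(n)\Big|\ll\left(X^{-\frac1{16}}+N^{-\frac12}\right)\Big(X\sum_n|c_n|^2\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
Let $k=\lceil2\log N/\log X\rceil$. Then $X^k\geq N^2$ and $k\leq\log N\leq Y^{1/8}$. Write
\[
\Big(\sum_nc_n\chi_D(n)\Big)^k=\sum_{m\leq(2X)^k}C_m\chi_D(m).
\]
Let $T$ be the largest number of ways in which a rough $m\leq(2X)^k$ is an ordered product of $k$ factors. Such an $m$ has at most $\log m/\log Y$ prime factors, counted with multiplicity, and $k^{\log m/\log Y}\leq m^{1/8}$. Hence $T\leq(2X)^{k/8}$. By Cauchy--Schwarz, $\sum|C_m|^2\leq T(\sum|c_n|^2)^k$. Since $|\F(N)|\asymp N$, H\"older's inequality and \eqref{eq:sieve} give
\[
\E_N\Big|\sum_nc_n\chi_D(n)\Big|\ll\left(\frac TN\right)^{\frac1{2k}}\Big(X\sum_n|c_n|^2\Big)^{\frac12}.
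\]
If $X\geq N^2$, then $k=T=1$ and the first factor is $N^{-1/2}$. Otherwise $k\leq4\log N/\log X$, so the first factor is at most $(2X)^{1/16}X^{-1/8}$.
\end{proof}

\begin{prop}\label{prop:short}
Put $\LL_D(Y)=\sum_{p\leq Y}g_p(\chi_D(p))$. Then
\[
\E_N\min\left(1,|\LL_D-\LL_D(Y)|\right)\ll Y^{-\delta}.
\]
\end{prop}

\begin{proof}
The exceptional $D$ in (B) contributes $O(1/N)$, and we discard it. Let $G_D(s)$ be $L(s,\pi\otimes\chi_D)$ with the Euler factors at $p\leq Y$ removed, so that
\[
G_D(s)=\sum_{n\text{ rough}}\frac{a(n)\chi_D(n)}{n^s}\quad(\Re s>1),\qquad \LL_D-\LL_D(Y)=-\frac{G_D'}{G_D}(1),
\]
the latter whenever $G_D(1)\neq0$. Considering separately the cases $|G_D(1)-1|\leq\frac12$ and $|G_D(1)-1|>\frac12$, we find that
\begin{equation}\label{eq:quotient}
\min\left(1,|\LL_D-\LL_D(Y)|\right)\leq2|G_D(1)-1|+2|G_D'(1)|.
\end{equation}

As $Y>q$, the function $G_D$ is also $L^*(s,\pi\otimes\chi_D)$ times the reciprocals of its Euler factors at $p\leq Y$. By (A), each reciprocal has modulus at most $2^d$ when $\Re s\geq\frac12$. So by (B), $G_D$ is entire and $G_D(s)\ll2^{dY}N^d(1+|\Im s|)^d$ in that half-plane. Put $M=\exp(Y^2)$ and $w(n)=(1-n/M)^{d+1}$. For $|s-1|\leq\frac14$, Mellin inversion and a shift of the contour to $\Re z=-\frac14$ give
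\begin{align*}
\sum_{\substack{n\leq M\\ n\text{ rough}}}\frac{a(n)w(n)\chi_D(n)}{n^s}
&=\frac1{2\pi i}\int_{(2)}G_D(s+z)\frac{(d+1)!\,M^z}{z(z+1)\cdots(z+d+1)}\,dz\\
&=G_D(s)+O\left(2^{dY}N^dM^{-\frac14}\right).
\end{align*}
The error term is $O(1/N)$, and by Cauchy's estimate so is its derivative at $s=1$. Also $w(1)=1+O(1/N)$. Thus, up to $O(1/N)$, the numbers $G_D(1)-1$ and $G_D'(1)$ are the cases $\ell=0$ and $\ell=1$ of
\[
\sum_{\substack{Y<n\leq M\\ n\text{ rough}}}c_n\chi_D(n),\qquad c_n=\frac{a(n)w(n)(-\log n)^\ell}{n}.
\]

Split this sum into the $O(Y^2)$ blocks $X<n\leq2X$ with $X=Y,2Y,4Y,\ldots$ and $X<M$. On each block $X\sum|c_n|^2\ll(\log X)^3$, by \eqref{eq:meansquare}. By Lemma~\ref{lem:rough}, the right side of \eqref{eq:quotient} has mean
\[
\ll\frac1N+\sum_X\left(X^{-\frac1{16}}+N^{-\frac12}\right)(\log X)^{\frac32}\ll Y^{-\frac1{17}}+Y^5N^{-\frac12}\ll Y^{-\delta}.\qedhere
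\]
\end{proof}

\section{The Random Model}\label{sec:random}

The variables $b_p\X_p$ are independent and centered, and $\sum|b_p|^2<\infty$ by \eqref{eq:local}. So $\sum b_p\X_p$ converges almost surely and in mean square. The higher prime powers contribute an absolutely convergent series, again by \eqref{eq:local}. Hence $\LL_\rand=\sum_pg_p(\X_p)$ almost surely, and $\E|\LL_\rand|<\infty$. With $\LL_\rand(Y)=\sum_{p\leq Y}g_p(\X_p)$, the same estimates give
\begin{equation}\label{eq:randtail}
\E|\LL_\rand-\LL_\rand(Y)|\ll\Big(\sum_{p>Y}|b_p|^2\Big)^{\frac12}+\sum_{p>Y}p^{-1-2\delta}\ll Y^{-\delta}.
\end{equation}

We have $\E\X_n=\prod_{p\mid n}\frac p{p+1}$ if $n$ is a square, and $\E\X_n=0$ otherwise. The classical estimate for the mean of $\chi_D(n)$ \cite[Lemma~4.1 and p.~1017]{GS} reads, in a weak form,
\[
\sum_{D\in\F(N)}\chi_D(n)=\frac6{\pi^2}N\,\E\X_n+O\left(nN^{\frac12}\right)\qquad(n\geq1).
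\]
Together with the trivial bound, this yields
\begin{equation}\label{eq:orth}
|\E_N\chi_D(n)-\E\X_n|\ll\min\left(1,nN^{-\frac12}\right)\leq n^\eta N^{-\frac\eta2}\qquad(0<\eta\leq1),
\end{equation}
with an absolute implied constant.

\section{A Bridging Lemma}\label{sec:bridge}

For $z,w\in\mathbb{C}$ write $\psi_z(w)=\exp(i\Re(\bar zw))$.

\begin{lem}\label{lem:bridge}
There is a constant $C>0$ such that, for all $z\in\mathbb{C}$,
\[
\E_N\psi_z(\LL_D(Y))-\E\psi_z(\LL_\rand(Y))\ll\exp\left(-\frac{\log N}{2\log Y}+C|z|\log Y\right).
\]
\end{lem}

\begin{proof}
Let $p\leq Y$. The function $x\mapsto\psi_z(g_p(x))$ on $\{0,\pm1\}$ equals $1$ at $x=0$, so we can write it as
\[
\psi_z(g_p(x))=1+h(p)x+h(p^2)x^2.
\]
Put $\gamma_p=\max|g_p(\pm1)|$. Taking $x=\pm1$ shows that $|h(p)|$ and $|h(p^2)|$ are at most $|z|\gamma_p$. By \eqref{eq:local}, Mertens' estimate and Lemma~\ref{lem:primes},
\[
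\sum_{p\leq Y}\gamma_p\ll1+\sum_{p\leq Y}\frac{(1+|\lambda(p)|^2)\log p}{p}\ll\log Y.
\]
Extend $h$ to a multiplicative function vanishing at all other prime powers. Multiplying over $p\leq Y$ gives the finite expansions
\[
\psi_z(\LL_D(Y))=\sum_nh(n)\chi_D(n),\qquad \psi_z(\LL_\rand(Y))=\sum_nh(n)\X_n.
\]
Apply \eqref{eq:orth} with $\eta=1/\log Y$, for which $p^\eta\leq e$. The difference of the two means is
\[
\ll N^{-\frac\eta2}\sum_n|h(n)|n^\eta\leq N^{-\frac\eta2}\prod_{p\leq Y}\left(1+(e+e^2)|z|\gamma_p\right)\leq N^{-\frac\eta2}\exp(C|z|\log Y).\qedhere
\]
\end{proof}

\section{The Characteristic Function}\label{sec:char}

Let $\Phi_N(z)=\E_N\psi_z(\LL_D)$ and $\Phi_\rand(z)=\E\psi_z(\LL_\rand)$.

\begin{thm}\label{thm:char}
There is a constant $c_0>0$ such that
\[
\Phi_N(z)-\Phi_\rand(z)\ll(\log N)^{-5}\qquad\text{for}\quad|z|\leq c_0\frac{\log N}{(\log\log N)^2}.
\]
\end{thm}

\begin{proof}
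We have $|\psi_z(w)-\psi_z(w')|\leq(2+|z|)\min(1,|w-w'|)$. By Proposition~\ref{prop:short} and \eqref{eq:randtail}, replacing $\LL_D$ and $\LL_\rand$ by their truncations therefore costs $O(Y^{-\delta}\log N)=O((\log N)^{-5})$. Since $\log Y\asymp\log\log N$, we can choose $c_0$ so that $C|z|\log Y\leq\log N/(4\log Y)$ in the stated range. The bound of Lemma~\ref{lem:bridge} is then at most $\exp(-\log N/(4\log Y))\ll(\log N)^{-5}$.
\end{proof}

\section{The Exponential Decay}\label{sec:decay}

We need the decay of $\Phi_\rand$ only along the coordinate axes.

\begin{prop}\label{prop:decay}
Let $\omega=1$, or let $\omega=i$ and suppose that $\pi$ is not self-dual. There is a constant $c>0$ such that $\Phi_\rand(u\omega)\ll\exp(-c|u|^\delta)$ for all real $u$. Consequently, $\Re(\bar\omega\LL_\rand)$ has a bounded density.
\end{prop}

\begin{proof}
By symmetry we may assume that $u$ is large and positive. Let $I=(u^{2-2\delta},u^{2-\delta}]$. Since $(2-2\delta)(\frac12+\delta)>1$, we have $up^{-1/2-\delta}=o(1)$ uniformly for $p\in I$. For these primes, \eqref{eq:local} shows that
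\[
y_p:=\frac u2\Re\big(\bar\omega(g_p(1)-g_p(-1))\big)=u\Re(\bar\omega b_p)+O\left(p^{-\frac12-\delta}\right)
\]
and that $|y_p|\leq1$. Using $0\leq\cos y\leq1-y^2/3$ for $|y|\leq1$, we get
\[
\left|\E\psi_{u\omega}(g_p(\X_p))\right|\leq\frac1{p+1}+\frac p{p+1}\cos y_p\leq\exp\left(-\frac{y_p^2}5\right).
\]
By independence, $|\Phi_\rand(u\omega)|\leq\exp(-\frac15\sum_{p\in I}y_p^2)$. Now $u^2(\log p)/p\geq u^\delta$ for $p\in I$, so
\[
\sum_{p\in I}y_p^2\geq\frac{u^2}2\sum_{p\in I}\left(\Re(\bar\omega b_p)\right)^2-O(1)\geq\frac{u^\delta}2\sum_{p\in I}\frac{\left(\Re(\bar\omega\lambda(p))\right)^2\log p}p-O(1).
\]
Our assumption on $\omega$ means that $1+\omega^2\kappa\geq1$. By Lemma~\ref{lem:primes}, the last sum is at least $(\frac\delta2+o(1))\log u$. This proves the decay. The characteristic function of $\Re(\bar\omega\LL_\rand)$ is thus integrable, and Fourier inversion gives a bounded density.
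\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We use the following form of Esseen's inequality. Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm.

\begin{lem}\label{lem:smooth}
Let $U$ and $V$ be random vectors in $\R^m$, where $m\in\{1,2\}$, and let $B,R\geq1$. Suppose that $\E\|V\|\leq B$ and that each coordinate of $V$ has a density bounded by $B$. If the characteristic functions of $U$ and $V$ differ by at most $\epsilon$ on $[-R,R]^m$, then
\[
\sup_{x\in\R^m}|\PP(U\leq x)-\PP(V\leq x)|\ll R^4\epsilon+\frac BR,
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $W$ be independent of $U$ and $V$, with independent coordinates having the Fej\'er density $(1-\cos x)/(\pi x^2)$. Its characteristic function vanishes outside $[-1,1]^m$, and $\PP(\|W\|>a)\leq3/a$ for $a>0$. By Fourier inversion, the densities $f_U$ of $U+W/R$ and $f_V$ of $V+W/R$ differ by at most $R^m\epsilon$ at every point. The total variation distance between these two laws is therefore
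\[
\tau=\int_{\R^m}\max(f_V-f_U,0)\leq(2R)^mR^m\epsilon+\PP(\|V+W/R\|>R)\ll R^4\epsilon+\frac BR.
\]
Put $F(x)=\PP(U\leq x)-\PP(V\leq x)$ and $\Delta=\sup|F|$. Then $|\E F(y-W/R)|\leq\tau$ for every $y\in\R^m$.

Fix $x$, choose $\varsigma=\pm1$ with $\varsigma F(x)=|F(x)|$, and let $y$ be obtained by adding $12\varsigma/R$ to each coordinate of $x$. With probability at least $\frac34$ we have $\|W\|\leq12$. On that event, every coordinate of $\varsigma(y-W/R-x)$ lies in $[0,24/R]$. The distribution function of $U$ is nondecreasing in each coordinate and that of $V$ is $B$-Lipschitz in each coordinate, so
\[
\varsigma F(y-W/R)\geq|F(x)|-\frac{48B}R.
\]
Off that event, the left side is at least $-\Delta$. Taking expectations gives $\tau\geq\frac34|F(x)|-48B/R-\frac14\Delta$. The supremum over $x$ now yields $\Delta\leq2\tau+96B/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=1$ if $\pi$ is self-dual. Otherwise take $m=2$ and identify $\mathbb{C}$ with $\R^2$. Let $U=\LL_D$, with $D$ uniform on $\F(N)$, and let $V=\LL_\rand$. By Section~\ref{sec:random} and Proposition~\ref{prop:decay}, $V$ satisfies the hypotheses of Lemma~\ref{lem:smooth} with $B\ll1$. By Theorem~\ref{thm:char}, we may take
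\[
R=\frac{c_0\log N}{2(\log\log N)^2},\qquad\epsilon\ll(\log N)^{-5}.
\]
Hence
\[
\sup_{x\in\R^m}|\PP_N(\LL_D\leq x)-\PP(\LL_\rand\leq x)|\ll\frac{R^4}{(\log N)^5}+\frac1R\ll\frac{(\log\log N)^2}{\log N}.
\]
For $m=1$ this is \eqref{eq:main}. For $m=2$, inclusion--exclusion at the four corners gives the same bound for all rectangles $(x_1,x_2]\times(y_1,y_2]$. The indicator function of any other axis-parallel rectangle is a pointwise limit of indicator functions of these, so \eqref{eq:main} follows by bounded convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A. Akbary and A. Hamieh, \emph{Value-distribution of logarithmic derivatives of quadratic twists of automorphic $L$-functions}, arXiv:2208.08574 (2022).

\bibitem{Ba} M. B. Barban, \emph{The ``large sieve'' method and its applications in the theory of numbers}, Russian Math. Surveys \textbf{21} (1966), no.~1, 49--103.

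\bibitem{BJ} H. Bohr and B. Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{58} (1932), 1--55.

\bibitem{BL} H. Bohr and E. Landau, \emph{Sur les z\'eros de la fonction $\zeta(s)$ de Riemann}, C. R. Acad. Sci. Paris \textbf{158} (1914), 106--110.

\bibitem{DFW} Z. Dong, B. Feng and R. Wang, \emph{On the distribution of $L(\sigma,\chi_d)$ and $L(\sigma,\chi_p)$}, arXiv:2612.34299 (2026).

\bibitem{DW} Z. Dong and R. Wang, \emph{Note on distribution of $L(1,\chi_d)$}, arXiv:2612.28820 (2026).

\bibitem{El} P. D. T. A. Elliott, \emph{The distribution of the quadratic class number}, Litovsk. Mat. Sb. \textbf{10} (1970), 189--197.

\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications, Vol. II}, 2nd ed., Wiley, New York, 1971.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

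\bibitem{HM} A. Hamieh and R. McClenagan, \emph{The distribution of values of $L'/L(1/2+\epsilon,\chi_D)$}, J. Number Theory \textbf{238} (2022), 1044--1062.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem{JW} B. Jessen and A. Wintner, \emph{Distribution functions and the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem{Ji} Y. Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653 (2025).

\bibitem{LL} Y. Lamzouri and A. Languasco, \emph{Small values of $|L'/L(1,\chi)|$}, Exp. Math. (2021), arXiv:2005.10714.

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. \textbf{139} (2019), 453--494.

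\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Univ. Press, Cambridge, 2007.

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\mathrm{GL}_n$}, Geom. Funct. Anal. \textbf{14} (2004), 58--93.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\end{thebibliography}

\end{document}
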